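\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Jb}{\overline{\mathcal J}}
\newcommand{\Jt}{\mathcal J^{\mathrm{tl}}}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
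\newcommand{\X}{\mathfrak X}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\BN}{\mathsf{BN}}

\begin{document}
\title[Brill--Noether cycles of arbitrary rank]{Brill--Noether cycles of arbitrary rank\\ on compactified universal Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the virtual class of the universal Brill--Noether locus $W^r_d$, for every $r$ and with arbitrary ramification at the marked points, to a canonical class on each fine compactified universal Jacobian. We prove that this class is tautological, and that its pushforward to $\Mb_{g,n}$ does not depend on the stability condition.

Over treelike curves, which include those of compact type, it is the pushforward of a virtual class of Eisenbud--Harris limit linear series. There we compute it in every rank and codimension, by a closed sum over trees whose terms are residues of factorial Schur functions.
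\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Linear series of degree $d$ and rank $r$ on a curve of genus $g$ are expected to depend on $\rho=g-(r+1)(g-d+r)$ parameters. When $\rho<0$, the curves that carry one form a Brill--Noether locus, and the classes of these loci are among the basic tools in the geometry of $\Mb_g$. Over nonsingular curves their virtual classes are given by a determinantal formula. The difficulty lies at the boundary.

Fix $n\geq1$ and a fine compactified universal Jacobian $\Jb=\Jb^d_{g,n}(\phi)$, with universal curve $\pi\colon C\to\Jb$ and tautological sheaf $F$. The Thom--Porteous formula for $R\pi_*F$ extends the virtual class of $W^r_d$ to $\Jb$. However, it also counts sections that vanish on whole components of a curve, so it depends on $\phi$ and has excess contributions from the boundary. For $r=0$, Abreu and Pagani \cite{AP} computed its wall crossing. They also showed that for $0<d\leq g-3$ there is no $\phi$ whose degeneracy locus is the closure of $W^0_d$. Limit linear series \cite{EH86} were designed to discard such sections. In this paper we determine the class that they define.

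For each marking $p_i$ fix a vanishing sequence $a^i=(0\leq a^i_0<\dots<a^i_r)$, and set
\[
c=(r+1)(g-d+r)+\sum_{i,j}(a^i_j-j).
\]

\begin{theorem*}[Theorems~\ref{thm:class}, \ref{thm:taut} and \ref{thm:main}, Proposition~\ref{prop:EH}]
The virtual class of linear series with these vanishing conditions has a canonical extension $\BN(\phi)\in A^c(\Jb)$ with the following properties.
\begin{enumerate}
\item It is tautological. Its pushforward to $\Mb_{g,n}$ is tautological and independent of $\phi$.
\item Over treelike curves it is supported on the sheaves that carry an Eisenbud--Harris limit linear series with the given vanishing.
\item Over treelike curves it equals the sum over stable trees
\[
\sum_{\Gamma}\frac{\iota_{\Gamma*}}{|\Aut(\Gamma)|}\Bigg(\prod_{e=\{h,h'\}}\frac{\varepsilon_e-1}{\psi_h+\psi_{h'}}\ \sum_{(a_h)}\ \prod_{v}\Big\langle\prod_{h\text{ at }v}s_{a_h}(x\,|\,\xi_h,\psi_h)\Big\rangle_{R\pi_{v*}F}\Bigg).
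\]
\end{enumerate}
\end{theorem*}

Here $(a_h)$ runs over complementary vanishing sequences on the two branches of each node, $s_a$ is a factorial Schur function, and $\xi_h$ is $c_1(F)$ along the section $h$. The bracket is the residue that computes pushforwards from a Grassmann bundle, and $\varepsilon_e$ sets $\psi_h=\psi_{h'}=0$. The tree with no edges gives the Thom--Porteous class, and the other trees remove its excess.

The formula is not proved beyond treelike curves: on the rest of $\Jb$ we show that the class is tautological, but we give no closed expression for it. Also, $\BN(\phi)$ is a virtual class, and identifying it with the class of a closure requires a dimension estimate. In Corollary~\ref{cor:codim2} we do this over curves of compact type for all Brill--Noether loci of codimension at most two.

The class is constructed from a degenerate Grassmannian. We twist $F$ by a large divisor $D$, and for each component of the curve we take a model of $F(D)$ concentrated there. The spaces of sections of these models agree over nonsingular curves, and we close up the diagonal in the product of their Grassmann bundles. The key point is that these spaces of sections are, locally, simultaneously diagonal. The closure is therefore pulled back from an Artin stack with finitely many points, on which classes can be computed one point at a time.

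In {\bf Section~2} we fix notation and prove a gluing identity for residues. In {\bf Section~3} we construct $\BN(\phi)$. In {\bf Section~4} we introduce the Artin stack and prove that $\BN(\phi)$ is tautological. {\bf Section~5} contains the formula and its first consequences.

\subsection{Motivation and related work}
Brill--Noether classes with their boundary terms have mostly been found by intersecting with test families. This is how Eisenbud and Harris \cite{EH87} computed the Brill--Noether divisors, and how Tarasca \cite{Tar} computed the loci of pencils in codimension two. Khosla \cite{Kho} computed pushforwards of codimension one classes from the space of limit linear series over treelike curves. Calculations of this kind underlie the work of Farkas, Jensen and Payne \cite{FJP} on the Kodaira dimension of $\Mb_g$. We know of no earlier formula valid in all ranks and codimensions. Our model is the double ramification cycle, computed by Hain \cite{Hai} on curves of compact type and in \cite{JPPZ} in general.

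Several ingredients come from earlier work. Cutting out limit linear series by means of an auxiliary divisor is due to Eisenbud and Harris \cite{EH86}, and doing so inside a degenerate Grassmannian is due to Osserman \cite{Oss06}; see also \cite{LO}. Beyond compact type there are the theories of Amini--Baker \cite{AB} and Osserman \cite{Oss19}, and a logarithmic one has been announced by Battistella, Carocci and Wise. Over a discrete valuation ring, our closure of the diagonal is a Mustafin degeneration. He and Zhang \cite{HZ} related these to limit linear series, and Lemma~\ref{lem:leaf} is close to their result on locally linearly independent configurations. The use of a stability condition for which $\mathcal O$ is stable comes from \cite{HKP}.

\section{Notation and preliminaries}

We work over $\mathbb C$, with Chow groups with rational coefficients. We assume $n\geq 1$, $2g-2+n>0$ and $d,r\geq0$.

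\subsection{Compactified Jacobians}\label{sec:jac}
For nondegenerate $\phi$, the stack $\Jb=\Jb^d_{g,n}(\phi)$ of $\phi$-stable rank~$1$ torsion-free sheaves is nonsingular and proper \cite{KP}. We normalize $F$ to be trivial along $p_1$. It is the pushforward of a line bundle $L$ on a quasistable modification $\widetilde C$ of $C$ \cite{EP}, and the smoothing parameters of the nodes of $\widetilde C$ are part of a system of local coordinates on $\Jb$. We write $\omega=\omega_\pi(p_1+\dots+p_n)$.

Fix a nondegenerate stability condition $\theta$ of degree $0$ for which $\mathcal O$ is stable. We use two standard facts.
\begin{enumerate}[(J1)]
\item A nonzero homomorphism between $\theta$-stable sheaves on a stable curve is an isomorphism.
\item Over a toroidal base, a line bundle on a semistable modification of a family of stable curves defines a rational map to each fine compactified universal Jacobian of its degree. This map is resolved by a toroidal modification of the base (\cite{APa}, \cite[Section~4]{HMPPS}, \cite{MMUV}).
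\end{enumerate}

\subsection{Tautological classes}\label{sec:taut}
A \emph{model of level $k$} is a nonsingular toroidal modification of the $k$ times iterated universal curve over $\Jb$, with simple normal crossing boundary. Its interior parameterizes $k$ distinct unmarked points on nonsingular curves. A class on $\Jb$, or on a model, is \emph{tautological} if it is a sum of pushforwards, from models above it, of polynomials in the boundary divisors and in $c_1(\omega)$ and $c_1(L)$ at the extra points.

On $\Jb$ these are the linear combinations of the usual decorated strata classes \cite{BHPSS,BMP}. Indeed, a $\kappa$ decoration arises by placing an extra point on a vertex, and polynomials in boundary divisors push forward under toroidal modifications to strata decorated by $\psi$ classes \cite{MPS}. By Grothendieck--Riemann--Roch, we may also decorate a stratum of a model by Chern classes of the derived pushforward of $L$ from the curve at a vertex.

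\begin{lemma}\label{lem:push}
Tautological classes on $\Jb$ push forward to tautological classes on $\Mb_{g,n}$.
\end{lemma}
\begin{proof}
Let $P$ be a model of level $k$. The line bundle $\mathcal O(q_1+\dots+q_g+(d-g)p_1)$ defines a rational map $\Mb_{g,n+g+k}\dashrightarrow P$ of degree $g!$. By (J2) it is resolved by a toroidal modification. There the boundary divisors of $P$ and the classes $c_1(\omega)$, $c_1(L)$ pull back to combinations of boundary divisors and $\psi$ classes. Polynomials in these push forward to tautological classes by \cite{MPS}.
\end{proof}

\subsection{Residues and factorial Schur functions}
We consider formal series in $x_0,\dots,x_r$ whose exponents are bounded above, and write $\Res$ for the coefficient of $(x_0\cdots x_r)^{-1}$. For a $K$-theory class $R$ set $e(R;x)=\sum_ic_i(R)x^{\rk R-i}$. For a symmetric series $f$ define
\begin{equation}\label{eq:bracket}
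\langle f\rangle_R=\frac1{(r+1)!}\Res\Big(f\,\prod_{i\neq j}(x_i-x_j)\,\prod_ie(-R;x_i)\Big).
\end{equation}
If $R$ is a vector bundle and $f$ is a polynomial, this is the pushforward of $f(V)$ from $\Gr(r+1,R)$, by the localization formula. Here $V$ is the tautological subbundle, and $f(V)$ is $f$ evaluated at the Chern roots of $V^\vee$. We abbreviate $\Gr(r+1,R)$ to $\Gr(R)$.

Given parameters $y=(y_k)_{k\in\mathbb Z}$, set $(x|y)^a=\prod_{0\leq k<a}(x+y_k)$ for $a\geq0$ and $(x|y)^a=\prod_{a\leq k<0}(x+y_k)^{-1}$ for $a<0$. For integers $a=(a_0<\dots<a_r)$ define
\[
s_a(x|y)=\frac{\det\big((x_j|y)^{a_i}\big)}{\det(x_j^i)},\qquad a^*=(-a_r<\dots<-a_0).
\]
When $y_k=\xi+k\psi$ we write $s_a(x\,|\,\xi,\psi)$.

We recall the Kempf--Laksov formula (\cite{KL}, \cite[Section~14.3]{Ful}). Let $E=E_0\supset E_1\supset\cdots$ be a filtration with line bundle quotients and $c_1(E_k/E_{k+1})=y_k$. Let $V\to E$ be a map from a bundle of rank $r+1$. Then the locus where $V$ has \emph{vanishing at least $a$}, meaning that $\dim\ker(V\to E/E_{a_i})\geq r+1-i$ for all $i$, carries a localized class whose image is $s_a(V|y)$.

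\begin{lemma}[Gluing]\label{lem:glue}
Assume that $y'_{-k}=y_k$ for all $k$, and let $\ell$ be a line bundle with $c_1(\ell)=y_0$. Then
\[
\sum_a\big\langle f\,s_a(x|y)\big\rangle_R\ \big\langle f's_{a^*}(x|y')\big\rangle_{R'}=\langle ff'\rangle_{R+R'-\ell}.
\]
\end{lemma}
\begin{proof}
Put $u_a=(x|y)^a$. Then $(x|y')^{-a}=(x+y_0)/u_{a+1}$ and $\Res(u_a/u_{b+1})=\delta_{ab}$. Hence series $G,G'$ in one variable satisfy
\[
\sum_{a\in\mathbb Z}\Res(Gu_a)\,\Res\big(G'(x|y')^{-a}\big)=\Res\big((x+y_0)GG'\big),
\]
and the sum is finite. Apply this in each variable to the antisymmetric series $G=\det(x_j^i)f\prod e(-R;x_i)$ and to its analogue $G'$. The two brackets in the statement equal
\[
(-1)^{r(r+1)/2}\Res\Big(G\prod_iu_{a_i}(x_i)\Big)\quad\text{and}\quad\Res\Big(G'\prod_i(x_i|y')^{-a_i}\Big).
\]
The sum of their products over increasing $a$ is $1/(r+1)!$ times the sum over $\mathbb Z^{r+1}$, which gives the claim.
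\end{proof}

\section{Brill--Noether cycles}

In this section $B$ is $\Jb$ or a nonsingular toroidal modification of it. We keep the names $C$ and $F$ after base change.

\subsection{Auxiliary sections}\label{sec:aux}
Fix a large even integer $m$, with $\rk\pi_*\omega^m>c$, and set $M=m(2g-2+n)$. Let $S\to B$ parameterize $M$ nonsingular points of a fibre of $C$, not necessarily distinct, with at least one on each component. This morphism is smooth and surjective. The curve over $S$ has sections $p_1,\dots,p_{n+M}$, of which the first $n$ are the markings.

\begin{lemma}\label{lem:descent}
Let $T\subseteq B$ be closed. If a class of dimension $\dim S-c$ on $S_T$ has the same pullback under the two projections from $(S\times_BS)_T$, then it is the pullback of a unique class on $T$.
\end{lemma}
\begin{proof}
Let $E$ be the total space of $\pi_*\omega^m$, and let $U\subset E$ consist of the nonzero sections that vanish at no node. Let $T'$ be $T$ or $S_T$. We claim that pullback $A_*(T')\to A_*(U_{T'})$ is bijective in the relevant dimension. The zero section is too small to matter. The rest of $E_{T'}\setminus U_{T'}$ is the image of the kernel of the evaluation map $E_\Sigma\to\omega^m|_\Sigma$, where $\Sigma\to T'$ is the finite stack of nodes. The target of this map is trivialized by residues, so the inclusion of the kernel induces zero on Chow groups. The claim follows by excision.

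Over $U$, the divisor of the universal section lies in the smooth locus and meets every component. Ordering its points gives a finite flat cover $U'\to U$ of degree $M!$ and a morphism $u\colon U'\to S$. As $U'$ is flat and $S$ is smooth over $B$, there is a pullback $u^!$, defined through the graph of $u$. Composing it with pushforward to $U$ and dividing by $M!$ gives a map $A_*(S\times_BT')\to A_*(T')$. This is a left inverse of pullback, and it commutes with flat pullback in $T'$. Uniqueness follows by taking $T'=T$. Existence follows by applying the map for $T'=S_T$ to the two equal pullbacks.
\end{proof}

\subsection{Aspects}
What follows also applies to $S\times_BS$, with its $2M$ auxiliary sections.

\begin{definition}
A \emph{system of aspects} consists of a proper birational morphism $S'\to S$, with $S'$ nonsingular, and flat families $F_1,\dots,F_{n+M}$ of rank~$1$ torsion-free sheaves over $S'$. Each $F_j$ is identified with $F$ over the nonsingular curves, and we require:
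\begin{enumerate}[({A}1)]
\item $F_j=F$ near $p_j$;
\item on every fibre, a section of $F_j$ that vanishes on the component of $p_j$ is zero;
\item for all $j,k$ there is, locally on $S'$, a rational function $\tau$ on $S'$ such that $F_j\subseteq\tau F_k$, with equality near $p_k$.
\end{enumerate}
\end{definition}
By (A1) and (A3), we have $F_j=F_k$ near any fibre on which $p_j$ and $p_k$ lie on the same component.

\begin{lemma}\label{lem:aspects}
There is a system of aspects for which $S'\to S$ is a toroidal modification and the locus $\Delta\subset S'$ of singular curves has simple normal crossings.
\end{lemma}
\begin{proof}
By (J2) there is such an $S'$ over which each $F(-dp_j)$ has a $\theta$-stable model $F_j(-dp_j)$. We twist it by a line bundle from $S'$ to obtain (A1). A nonzero section as in (A2) would give a map $\mathcal O\to F_j(-dp_j)$ that is not an isomorphism, against (J1).

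The $F_j$ are reflexive sheaves on a normal total space, so (A3) can be checked over the generic points of $\Delta$. There, scale the identification so that $F_j\to F_k$ is regular and nonzero on the special fibre. If it vanished on the component of $p_k$, it would induce on that fibre a nonzero map $F_j(-dp_j)\to F_k(-dp_k)$ that is not an isomorphism, again against (J1).
\end{proof}

Let $D=\sum N_jp_j$ with $N_j\geq0$. We call $D$ \emph{large} if its degree on each component of each fibre exceeds a suitable constant, depending on the aspects. Put $F_0=F$. For large $D$ the sheaves $\E_j=\pi_*F_j(D)$ are vector bundles that commute with base change.

\begin{lemma}\label{lem:split}
Take the aspects of Lemma~\ref{lem:aspects} and a large $D$. Let $R$ be the completed local ring at a point of $S'$. Over $R$ there are a basis $(e_b)$ of $\E_0$ and Laurent monomials $\tau_{bj}$ in the equations of the components of $\Delta$, such that $(\tau_{bj}e_b)_b$ is a basis of $\E_j$ for every $j$. One of the coordinates can be taken to be restriction to any given $p_k$.
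\end{lemma}
\begin{proof}
At a node the completed local ring is $R[[u,v]]/(uv-\tau)$ for a monomial $\tau$, and $F$ is isomorphic to a monomial ideal. Each $F_j$ is reflexive and differs from $F$ along toric divisors, so it is a monomial fractional ideal. That is, $F_j$ is topologically spanned by elements $\tau'_{kj}u^k$ for $k\in\mathbb Z$, with $\tau'_{kj}$ a Laurent monomial. There is an $N$, independent of the point of $S'$, with the following property. For $k\geq N$ the ratio $\tau'_{kj}/\tau'_{k0}$ is the monomial relating $F_j$ to $F$ along the $u$-branch, and for $k\leq-N$ it is the one for the $v$-branch.

On the special fibre, consider the subsheaf of $F_j$ on which the coefficients with $|k|<N$ vanish at every node. It is a direct sum of line bundles $G_w$ on the normalizations of the components. After rescaling by the monomials above, $G_w$ is independent of $j$. As $D$ is large, $G_w(D)$ is globally generated and has no $H^1$.

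For each component, choose sections over $R$ through its smooth locus such that evaluation on them gives a basis of $H^0(G_w(D))^\vee$. We may include $p_k$. Take as coordinates these evaluations, together with the coefficients with $|k|<N$ at the nodes. They send each $\E_j$ to a module $\bigoplus_b\tau_{bj}R$. By construction this map is bijective modulo the maximal ideal, hence bijective.
\end{proof}

\subsection{The cycle}
\begin{construction}\label{con}
Fix a system of aspects and a large $D$. Let $q\colon Z\to S'$ be the closure, in the fibre product of the $\Gr(\E_j)$ for $j\geq1$, of the diagonal Grassmann bundle over the nonsingular curves. Let $V_j$ be the tautological subbundles on $Z$. They glue to a bundle $\mathcal V$ on the divisor $D_Z$, equal to $V_j$ near $p_j$. Restriction to $D$ gives a section of
\[
\Q=\pi_*\big(\mathcal V^\vee\otimes F(D)|_D\big).
\]
By (A3), its zero locus $\mathcal G$ consists of the points of $Z$ where $V_j\subseteq H^0(F_j)$ for all $j$.

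On $\mathcal G$ the bundle $V_i$ maps to the jets of $F$ at $p_i$. Apply to the localized top Chern class of $\Q$ the Kempf--Laksov classes for vanishing at least $a^i$, for $i\leq n$. The result is supported on a closed subset of $\mathcal G$. Let $W_S$ be the image of this subset in $S$, and let $\BN_S\in A_{\dim S-c}(W_S)$ be the pushforward of the class.
\end{construction}

The image of $\BN_S$ in $A^c(S)$ is the pushforward of
\begin{equation}\label{eq:integrand}
c_{\mathrm{top}}(\Q)\cdot\prod_{i=1}^ns_{a^i}(V_i\,|\,\xi_i,\psi_i)\cap[Z],\qquad\xi_i=c_1(p_i^*F).
\end{equation}
Over nonsingular curves, this is the classical construction of the virtual class of linear series.

\begin{proposition}\label{prop:indep}
The set $W_S$ and the class $\BN_S$ depend neither on the aspects nor on $D$.
\end{proposition}
\begin{proof}
By the projection formula we may replace $Z$ by any proper birational modification. Given two systems of aspects, and a $D$ that is large for both, we thus have bundles $V_j$ and $V'_j$ on a single $Z$. Let $z$ be a zero of the first section. By (A2), near $z$ each $V_j$ is a subbundle of the bundle of jets of $F(D)$ of high order at $p_j$. The map from $V'_j$ to these jets has generically the same image, so it factors through $V_j$. Hence the second section vanishes at $z$ too. By symmetry the two zero loci agree, and $V_j=V'_j$ near them. So the two classes agree.

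It remains to compare $D$ with $D'=D+p_k$, for the aspects of Lemma~\ref{lem:aspects}. We mark with a prime the objects attached to $D'$. We have $Z\subset Z'$, and an exact sequence
\[
0\to\Q\to\Q'\to V_k^\vee\otimes p_k^*F(D')\to0.
\]
The induced section $\sigma$ of the quotient is restriction to $p_k$. Over nonsingular curves its zero scheme is $Z$. By multiplicativity of localized top Chern classes, it is enough to show that every zero of $\sigma$ lies in $Z$.

Write such a zero as the limit of a subspace $V$ over the fraction field of a complete discrete valuation ring, with maximal ideal $\mathfrak m$ and nonsingular generic curve. Then $V_j=V\cap\E'_j$ and $\sigma(V_k)\subseteq\mathfrak m$. By Lemma~\ref{lem:split} we may assume that $\sigma$ is the coordinate of a basis vector $e_b$. By (A3) we have $V_j\subseteq\tau_{bj}V_k$, so $\sigma(s)e_b\in\mathfrak m\E'_j$ for all $s\in V_j$. Therefore $\{s-\sigma(s)e_b:s\in V\}$ is a space of sections of $F(D)$ with the same limit as $V$ in every $\Gr(\E'_j)$.
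\end{proof}

\begin{theorem}\label{thm:class}
There are a closed subset $W\subseteq B$ and a unique class $\BN\in A_{\dim B-c}(W)$ whose pullbacks to $S$ are $W_S$ and $\BN_S$. They do not depend on $m$. If $B$ is a common toroidal modification of $\Jb^d_{g,n}(\phi)$ and $\Jb^d_{g,n}(\phi')$, then its class pushes forward to the classes $\BN(\phi)$ and $\BN(\phi')$ of these two spaces.
\end{theorem}
\begin{proof}
The construction commutes with smooth base change. Adding sections that do not occur in $D$ only modifies $Z$ birationally. So the two pullbacks of $(W_S,\BN_S)$ to $S\times_BS$ are given by Construction~\ref{con} for two choices of $D$, and they agree by Proposition~\ref{prop:indep}. Now apply Lemma~\ref{lem:descent}. The same argument compares two values of $m$.

On a common modification, the aspects of Lemma~\ref{lem:aspects} for $\phi$ and for $\phi'$ differ by line bundles from the base. These do not affect $Z$, the bundle $\Q$, its section or the vanishing conditions. Compatibility with pushforward holds on $S$ by the projection formula, and descends by uniqueness.
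\end{proof}

In particular, the pushforward of $\BN(\phi)$ to $\Mb_{g,n}$ is independent of $\phi$.

\begin{example}\label{ex:r0}
Let $r=0$ and $d<g$, with no vanishing imposed. A point of $\mathcal G$ is a limit of sections of $F(D)$ whose divisors contain a divisor $D'$ tending to $D$. Then $F(D-D')$ is effective and has the same limit as $F$. So $W$ is the closure of $W^0_d$, and $\BN(\phi)$ is its fundamental class for every $\phi$.
\end{example}

\section{The stack of lattice configurations}

\subsection{Construction and Chow ring}
Let $S'$ be a nonsingular Deligne--Mumford stack of finite type with a simple normal crossing divisor $\Delta=\bigcup\Delta_i$. Let $\E_0,\E_1,\dots$ be finitely many vector bundles, identified away from $\Delta$, that satisfy the conclusion of Lemma~\ref{lem:split}. The divisors $\Delta_i$ define a smooth morphism to a product $\mathcal A$ of copies of $[\A^1/\mathbb G_m]$.

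Consider a point that lies exactly on the $\Delta_i$ with $i\in I$. Its monomials $\tau_{bj}$ define a \emph{split configuration} of bundles over $\A^I$. This is equivariant for the product $\T$ of $\mathbb G_m^I$ with the diagonal torus. The \emph{weight} of $e_b$ is the tuple $(\tau_{bj})_j$, and a \emph{block} is the span of the $e_b$ of a given weight.

Let $T$ be the disjoint union of an \'etale atlas of $S'$ and of these spaces $\A^I$. On $T\times_{\mathcal A}T$ consider the sheaf
\[
\mathcal H=\bigcap_j\Hom(\mathrm{pr}_1^*\E_j,\mathrm{pr}_2^*\E_j).
\]
Formally locally it is a direct sum of intersections of principal monomial fractional ideals, so it is locally free. The maps that are isomorphisms for all $j$ form an open subset of its total space, which is a smooth groupoid over $T$. We let $\X$ be the open image of $S'$ in the quotient stack.

The stack $\X$ is smooth, of finite type, and has affine stabilizers. We use Kresch's Chow groups \cite{Kre}. The morphisms $S'\to\X$ and $[\A^I/\T]\to\X$ are flat. Finitely many of the latter cover $\X$, so $\X$ has finitely many points. The closure $\X_x$ of a point $x$ is smooth, being a connected component of an intersection of the $\Delta_i$. The bundles $\E_j$ descend to $\X$. So does $q\colon Z\to S'$, because closures commute with flat pullback.

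Let $x$ lie exactly on the $\Delta_i$ with $i\in I$, and let $\tau=(\tau_j)$ be a weight at $x$. Consider the sections $s$ of $\E_0$ such that $\tau_js\in\E_j$, for all $j$, at the generic points of those $\Delta_i$. Let $\E^\tau$ be their image in $\E_0|_{\X_x}$. It is a subbundle, since in each split configuration it is spanned by basis vectors. By M\"obius inversion, the $\E^\tau$ extend the class of each block at $x$ to a $K$-theory class on $\X_x$.

The following is the argument of Atiyah and Bott \cite{AtB}. Write $\delta_i=[\Delta_i]$.

\begin{proposition}\label{prop:chow}
The Chow ring of $\X$ is spanned by pushforwards from the $\X_x$ of polynomials in the $\delta_i$ and in the Chern classes of the blocks. A class vanishes if its pullback to every $[\A^I/\T]$ vanishes.
\end{proposition}
\begin{proof}
In $\mathcal H$, a map from a block to a different block and back is divisible by a nonconstant monomial. Hence the stabilizer $G_x$ is an extension of $\mathbb G_m^I\times\prod\GL(\text{block})$ by a unipotent group, and $\T$ is a maximal torus. So $A^*(BG_x)$ is the polynomial ring on the classes in the statement, and it embeds in $A^*(B\T)$. The first claim follows by excision.

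For the second, write a nonzero class as a sum of such pushforwards, and take $x$ with $|I|$ minimal among the nonzero terms. The restriction to $x$ is the corresponding polynomial times $\prod_{i\in I}\delta_i$, which is not zero.
\end{proof}

\subsection{The cycle is tautological}
\begin{lemma}\label{lem:blocks}
In the situation of Lemma~\ref{lem:split}, with $B=\Jb$, pull back $\E^\tau$ to a closed stratum of $S'$, and label its generic dual graph on a finite cover. Then $\E^\tau$ is the bundle of sections that vanish on certain vertex curves, and to prescribed orders at certain branches of the nodes. Its Chern classes are tautological.
\end{lemma}
\begin{proof}
At a general point of the stratum, the condition defining $\E^\tau$ defines in the same way a subsheaf of $F$ on the fibre. This subsheaf is monomial at the nodes, and it is generically $F$ or $0$ on each component. The coordinates of Lemma~\ref{lem:split} identify $\E^\tau$ with the sections of its twist by $D$. So at that point $\E^\tau$ is given by conditions of the stated kind.

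Over the closed stratum, let $\widetilde C_v$ be the curve at a stable vertex, with sections $q_h$ at its half-edges. Let $F^v$ be the pushforward of $L|_{\widetilde C_v}(-\sum q_h)$ to the stabilization of $\widetilde C_v$. It is flat, and invertible near the images of the $q_h$. The bundle $\E_0$ is an extension of the sum of the fibres of $L$ at the nodes of the graph by $\bigoplus_v\pi_*F^v(D)$. We measure higher orders of vanishing in the $F^v$. As $D$ is large, the conditions are independent on every fibre. They therefore define a subbundle, which equals $\E^\tau$ generically and hence everywhere.

The class of this subbundle is a combination of the $R\pi_*(L|_{\widetilde C_v})$ and of line bundles built from $L$, cotangent lines and diagonals. Now use Subsection~\ref{sec:taut}.
\end{proof}

\begin{theorem}\label{thm:taut}
The class $\BN(\phi)\in A^c(\Jb)$ and its pushforward to $\Mb_{g,n}$ are tautological.
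\end{theorem}
\begin{proof}
The bundle $\Q$ is filtered by tensor products of the $V_j^\vee$ with line bundles from $S$, whose first Chern classes are tautological. So the integrand in \eqref{eq:integrand} is a polynomial in the Chern classes of the $V_j$ with tautological coefficients. The pushforward by $q$ of each monomial is pulled back from $\X$.

Let $P$ be a toroidal resolution of the $M$-th fibre power of $C$ that contains $S$ as an open subset. By Proposition~\ref{prop:chow} and Lemma~\ref{lem:blocks}, $\BN_S$ is the restriction of a class $\gamma$ on $P$ that is the pushforward of a tautological class on a model. Put
\[
\Xi=\prod_{j=1}^M\Big(m\,c_1(\omega)_j-\sum_{k<j}\mathrm{Diag}_{jk}\Big)\in A^M(P).
\]
We use the notation of the proof of Lemma~\ref{lem:descent}. On $U\times_BP$ the class $\Xi$ is represented by $U'$, because its $j$-th factor cuts out the condition that the $j$-th point lies on the divisor residual to the previous points. So the pushforward of $\Xi\cdot\gamma$ to $\Jb$ has the same pullback to $U$ as $M!\,\BN(\phi)$. This pullback is injective, hence $\BN(\phi)$ is tautological. The last claim is Lemma~\ref{lem:push}.
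\end{proof}

\section{The formula over treelike curves}

A stable curve is \emph{treelike} if its dual graph becomes a tree once its loops are deleted. Let $\Jt\subset\Jb$ be the open substack over treelike curves. For a stable tree $\Gamma$, let $\iota_\Gamma\colon\mathcal J_\Gamma\to\Jt$ be the base change of the gluing morphism. On $\mathcal J_\Gamma$ each vertex $v$ gives a curve $\pi_v\colon C_v\to\mathcal J_\Gamma$ and a class $R_v=R\pi_{v*}(F|_{C_v})$. Each leg or half-edge $h$ gives a section $q_h$, along which $F$ is invertible, and classes $\psi_h$ and $\xi_h=c_1(q_h^*F)$.

Define
\begin{equation}\label{eq:Phi}
\Phi_\Gamma=\sum_{(a_h)}\ \prod_v\Big\langle\prod_{h\text{ at }v}s_{a_h}(x\,|\,\xi_h,\psi_h)\Big\rangle_{R_v}.
\end{equation}
Here $a_h=a^i$ on the $i$-th leg. On half-edges, $a_h$ runs over all strictly increasing sequences of $r+1$ integers, subject to $a_{h'}=a_h^*$ for each edge $\{h,h'\}$. The sum is finite by Lemma~\ref{lem:finite} below.

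We regard $\Phi_\Gamma$ as a polynomial in independent variables $c_i(R_v)$, $\psi_h$ and $\xi_h$, with $\xi_h=\xi_{h'}$ on each edge. For $e=\{h,h'\}$, let $\varepsilon_e$ be the substitution $\psi_h=\psi_{h'}=0$. By Lemma~\ref{lem:glue}, it has the same effect on $\Phi_\Gamma$ as the substitution $\psi_{h'}=-\psi_h$. So the quotient in the next statement is a polynomial.

\begin{theorem}\label{thm:main}
In $A^c(\Jt)$ we have
\begin{equation}\label{eq:main}
\BN(\phi)=\sum_\Gamma\frac{1}{|\Aut(\Gamma)|}\ \iota_{\Gamma*}\Bigg(\prod_{e=\{h,h'\}}\frac{\varepsilon_e-1}{\psi_h+\psi_{h'}}\ \Phi_\Gamma\Bigg),
\end{equation}
where $\Gamma$ runs over the stable trees of genus $g$ with $n$ legs.
\end{theorem}

\subsection{Proof of the formula}\label{sec:proof}
By the proof of Lemma~\ref{lem:descent}, it is enough to prove \eqref{eq:main} after pulling back to $S$, which from now on we restrict to $\Jt$. Let $\Delta\subset S$ be the divisor of reducible curves. It has simple normal crossings, because a separating node is determined by the partition that it induces on the sections.

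We first choose explicit aspects. Fix a large integer $A$. Let $h$ be a branch of a separating node, lying on the subcurve $X_h$, and let $Y_h$ be the complementary subcurve. Set
\[
A_h=\deg_{Y_h}F+A\deg_{Y_h}\omega .
\]
Define $F_j=F(\sum A_hY_h)$, where the sum is over the components of $\Delta$ and $h$ is the branch with $p_j\in X_h$. Then (A1) is clear. The sheaf $F_j$ has negative degree on every component that does not contain $p_j$, which gives (A2). Finally (A3) holds because $A_h+A_{h'}>0$.

Let $D$ be $N$ times the sum of the auxiliary sections, with $N\gg A$. The proof of Lemma~\ref{lem:split} applies to these aspects. Here we leave the nonseparating nodes on their components, since near them $F_j$ is a monomial multiple of $F$. We thus obtain a stack $\X$. Each point $x\in\X$ determines a tree $\Gamma$ and a distribution of the sections among its vertices. In its split configuration, write $\E_v$ and $V_v$ for $\E_j$ and $V_j$ when $p_j$ lies on $v$.

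Let $e=\{h,h'\}$ join $v$ to $w$, with $h$ at $v$. Let $t$ be its smoothing parameter and $u$ the coordinate on the branch $h$. Near the node the two aspects are generated by $u^{-A_h}$ and by $(t/u)^{-A_{h'}}$. Hence
\begin{equation}\label{eq:lambda}
\E_w=t^{-\lambda}\E_v
\end{equation}
for the following diagonal weight $\lambda$. For $-A_h<k<A_{h'}$, the basis vector dual to the coefficient of $u^k$ has $\lambda=k$. The remaining basis vectors have $\lambda=-A_h$ if they belong to the side $Y_h$, and $\lambda=A_{h'}$ if they belong to the side $X_h$.

Index the basis by consecutive integers, so that $\lambda$ is nondecreasing and the coefficient of $u^k$ has index $k$ for $-A_h<k<A_{h'}$. For $h'$ we use the opposite indices. Let $y^h_k$ be the equivariant class of the basis line of $\E_v$ with index $k$. Then
\begin{equation}\label{eq:y}
y^{h'}_{-k}=y^h_k+k\delta_e\qquad(-A_h<k<A_{h'}).
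\end{equation}
Let $P_h\subset\E_v$ be the span of the vectors of negative index. For different $h$ at $v$ these sets of vectors are disjoint. Let $R^D_v$ be the span of the remaining ones. They have the same equivariant classes in $\E_v$ as in $\E_0$.

The classes $R^D_v$, and the $y^h_k$ in the range of \eqref{eq:y}, are combinations of blocks and of the $\delta_e$. So they extend to $\X_x$. By the description in Lemma~\ref{lem:blocks}, their pullbacks to $S$ are
\begin{equation}\label{eq:special}
R^D_v\mapsto\pi_{v*}F(D),\qquad y^h_k\mapsto\xi_h+k\psi_h,\qquad\delta_e\mapsto-\psi_h-\psi_{h'}.
\end{equation}

We need two results, which are proved in the next subsection. Given symmetric polynomials $f_v$, consider the terms
\begin{equation}\label{eq:term}
\prod_v\Big\langle f_v\prod_{h\text{ at }v}s_{a_h}(x|y^h)\Big\rangle_{R^D_v},\qquad a_{h'}=a_h^*,
\end{equation}
where $h$ now runs over half-edges only.

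\begin{lemma}\label{lem:finite}
Suppose that each $f_v$ has degree at most $\rk R^D_v+b$ in each variable. There is a constant $K=K(\Gamma,r,b)$ such that \eqref{eq:term} vanishes, for any values of the parameters, unless all entries of all the $a_h$ lie in $[-K,K]$.
\end{lemma}

\begin{proposition}\label{prop:local}
In the split configuration, $q_*\prod_vf_v(V_v)$ is the sum of the terms \eqref{eq:term} for which the entries of the $a_h$ are indices of basis vectors.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expand the integrand in \eqref{eq:integrand} as a sum of products $\prod_jf_j(V_j)$, with coefficients pulled back from $S$. We treat one product at a time on $\X$. At a point $x$ with tree $\Gamma$, put $f_v=\prod_{p_j\in v}f_j$.

Each auxiliary section on $v$ adds $N$ to the rank of $R^D_v$, and at most $N$ to the degree of $f_v$ in each variable. So Lemma~\ref{lem:finite} applies with a $K$ that is independent of $A$ and $N$. We choose $A$ so that all $A_h>K$. Let $\Phi_x$ be the sum of all the terms \eqref{eq:term}. Choose a half-edge $h$ in each edge and use \eqref{eq:y} to regard $\Phi_x$ as a polynomial in independent variables $y^h_k$, $\delta_e$ and $c_i(R^D_v)$. Let $\eta_e$ be the substitution $\delta_e=0$. We claim that
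\begin{equation}\label{eq:univ}
q_*\prod_jf_j(V_j)=\sum_{x}(\X_x\hookrightarrow\X)_*\Big(\prod_{e\in E(\Gamma)}\frac{1-\eta_e}{\delta_e}\ \Phi_x\Big).
\end{equation}

By Proposition~\ref{prop:chow} we may check this on the split configuration of a point $x$. There the left side is $\Phi_x$, by Proposition~\ref{prop:local}. The points $x'$ with $x\in\X_{x'}$ correspond to the subsets $E'\subseteq E(\Gamma)$, by contracting the other edges. When an edge joining $v$ and $w$ is contracted, the class $R^D$ of the new vertex restricts to $R^D_v+R^D_w-\ell$, where $\ell$ is the line of index $0$. By Lemma~\ref{lem:glue}, $\Phi_{x'}$ therefore restricts to $\prod_{e\notin E'}\eta_e\,\Phi_x$. The normal bundle of $\X_{x'}$ has top Chern class $\prod_{e\in E'}\delta_e$. So the right side of \eqref{eq:univ} restricts to
\[
\sum_{E'\subseteq E(\Gamma)}\ \prod_{e\in E'}(1-\eta_e)\prod_{e\notin E'}\eta_e\ \Phi_x=\Phi_x,
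\]
which proves the claim.

Now pull back \eqref{eq:univ} to $S$ using \eqref{eq:special}, and reassemble the integrand. The part of $c_{\mathrm{top}}(\Q)$ at the vertex $v$ is
\[
\prod_ie\big(\pi_{v*}(F(D)|_D);x_i\big).
\]
By \eqref{eq:bracket}, this factor turns the bracket for $\pi_{v*}F(D)$ into the bracket for $R_v$. So $\Phi_x$ becomes $\Phi_\Gamma$, and $\eta_e$ becomes the substitution $\psi_{h'}=-\psi_h$, which acts as $\varepsilon_e$. The sum over $x$ becomes the sum over all closed strata of $S$, each counted once. This is the pullback of \eqref{eq:main}.
\end{proof}

\subsection{The local calculation}
\begin{proof}[Proof of Lemma~\ref{lem:finite}]
It suffices to bound the smallest entry of each $a_h$ from below. We use induction on the number of vertices on the side of $h$. Let $h$ be at $v$. For each other half-edge $k$ at $v$, induction bounds the entries of $a_{k'}$ from below, hence those of $a_k$ from above. So all factors of the bracket at $v$ other than $s_{a_h}$ have bounded degree in each variable. Cancel the denominator of $s_{a_h}$ against $\prod_{i\neq j}(x_i-x_j)$. In each term of its numerator, some variable has degree equal to the smallest entry of $a_h$. If this entry is too small, the residue vanishes.
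\end{proof}

For a subtree $\Gamma'\subseteq\Gamma$, let $Z_{\Gamma'}$ be the closure of the diagonal in the product of the $\Gr(\E_v)$, $v\in\Gamma'$, over $\A^{E(\Gamma)}$. For an edge $e$ as in \eqref{eq:lambda}, let $Z_e\subset\A^1\times\Gr(\E_v)\times\Gr(\E_w)$ be the closure of the graph of $t^\lambda$.

\begin{lemma}\label{lem:leaf}
Let $w$ be a leaf of $\Gamma'$, joined to $v$ by $e$, and put $Z'=Z_{\Gamma'\setminus w}$. Then $Z_{\Gamma'}\to Z'$ is the base change of $Z_e\to\A^1\times\Gr(\E_v)$. The pushforward of $f(V_w)$ commutes with this base change, for every symmetric polynomial $f$.
\end{lemma}
\begin{proof}
Let $P$ be the span of the basis vectors with $\lambda<A_{h'}$. The lattice $t^{A_{h'}}\E_w$ is obtained from $\E_v$ by shrinking the summand $P$. So the limit of $V$ in $\Gr(\E_w)$ is equivalent to the limit, in $\Gr(V_v\oplus P)$, of the graph of $t^{\lambda-A_{h'}}\mathrm{pr}_P\colon V_v\to P$. This rational map is pulled back from
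\[
H=\A^1\times[\Hom(\mathbb C^{r+1},P)/\GL_{r+1}].
\]
Closures and pushforwards commute with flat base change, and $\A^1\times\Gr(\E_v)\to H$ is smooth. It remains to prove that $Z'\to H$ is flat.

Let $G$ be the group of invertible constant matrices $1+\varphi$ with $\varphi\in\Hom(\E_v,P)$. Let $v'$ be a vertex of $\Gamma'\setminus w$. The basis of $P$ lies on the side of $v$ for every edge between $v$ and $v'$. By \eqref{eq:lambda} there is thus a monomial $\tau$ with $\tau P\subseteq\E_{v'}\subseteq\tau\E_v$. So $G$ preserves each $\E_{v'}$, and it acts on $Z'$.

The morphism from $G\times Z'$ to the bundle $\Hom(V_v,P)$ over $Z'$, given by $(\mathrm{pr}_P+\varphi)|_{V_v}$, is smooth. That bundle is flat over $H$, because the integral scheme $Z'$ is flat over $\A^1$. The resulting flat morphism $G\times Z'\to H$ is the action, which is faithfully flat, followed by $Z'\to H$. So the latter is flat.
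\end{proof}

Filter $\E_v$ by the spans of the vectors of index at least $k$. Let $X^h_a\subset\Gr(\E_v)$ be the Schubert variety of subspaces with vanishing at least $a$. The degeneration of the diagonal in the next lemma is well known; see \cite{Bri}.

\begin{lemma}\label{lem:edge}
Let $Z_{e,0}$ be the fibre of $Z_e$ over $t=0$.
\begin{enumerate}
\item If $(V,V')\in Z_{e,0}$, there are bases $(s_i)$ of $V$ and $(s'_i)$ of $V'$, and numbers $\mu_i$, such that $s_i$ involves only weights $\lambda\geq\mu_i$ and $s'_i$ only weights $\lambda\leq\mu_i$.
\item If the entries of $a$ lie in $(-A_h,A_{h'})$, then $X^h_a\times X^{h'}_{a^*}\subseteq Z_{e,0}$.
\item The equivariant class of $Z_e$ is $\sum_a[X^h_a]\times[X^{h'}_{a^*}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), write the point as a limit over a discrete valuation ring. The generic subspace meets $\E_v$ and $\E_w$ in two lattices. After a ramified extension they have bases of the form $(\tilde s_i)$ and $(t^{-\mu_i}\tilde s_i)$, and we take their reductions.

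For (2), consider the span of the vectors $e_{a_i}+\sum_{b\notin a}z_{ib}\,t^{\max(0,\,a_i-\lambda_b)}e_b$. As the constants $z_{ib}$ vary, its limit sweeps out the product of the two open Schubert cells.

For (3), let $\mu$ be a strictly increasing weight. Degenerate the cycle $[Z_{e,0}]$ further by letting $\mu$ act on the second factor. This commutes with $\T$, so it preserves the equivariant class. The result is the limit of the diagonal under the strictly increasing weight $k\lambda+\mu$, for $k\gg0$. By the argument for (1), it is supported on the union of the $X^h_a\times X^{h'}_{a^*}$. These have the dimension of the diagonal. Each has multiplicity one, by the K\"unneth decomposition of the diagonal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Remove the leaves of $\Gamma$ one at a time. By Lemmas~\ref{lem:leaf} and \ref{lem:edge}(3),
\[
q_*\prod_vf_v(V_v)=\sum_{(a_h)}\ \prod_v\int_{\Gr(\E_v)}f_v\prod_{h\text{ at }v}[X^h_{a_h}].
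\]
By the Kempf--Laksov formula, $[X^h_a]=s_a(x|y^h)\prod_ie(P_h;x_i)$. Since $\E_v=R^D_v\oplus\bigoplus_hP_h$, Formula~\eqref{eq:bracket} turns each integral into the corresponding bracket of \eqref{eq:term}.
\end{proof}

\subsection{Limit linear series}
On a treelike curve, a limit linear series on $F$ consists of $(r+1)$-dimensional spaces $V_v$ of sections of the degree $d$ sheaves $F|_{C_v}(\sum_h(\deg_{Y_h}F)q_h)$. They must satisfy $a_h\geq a_{h'}^*$ at each separating node, where $a_h$ lists the orders at $q_h$ of $V_v$, viewed as rational sections of $F$. After shifting the orders, this is the definition of \cite{EH86,EH87}, with crude series allowed.

\begin{proposition}\label{prop:EH}
The fibre of $\mathcal G$ over a point of $S$ is the set of limit linear series on the corresponding sheaf. Hence $W\cap\Jt$ is the locus of sheaves that carry a limit linear series with vanishing at least $a^i$ at each $p_i$.
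\end{proposition}
\begin{proof}
By Lemma~\ref{lem:leaf}, a point of the fibre is a collection of spaces $V_v$ of sections of the aspects, such that each adjacent pair lies in $Z_{e,0}$. For degree reasons, $V_v$ vanishes outside $C_v$.

We claim that the orders at $h$ are at most $\deg_{X_h}F$, and we use induction on the size of $X_h$. Let $k$ be another half-edge at the same vertex. By induction the orders at $k'$ are at most $\deg_{Y_k}F<A_k$. By Lemma~\ref{lem:edge}(1), the orders at $k$ are then at least $-\deg_{Y_k}F$. A degree count on $C_v$ proves the claim. So all orders at $h$ lie between $-\deg_{Y_h}F$ and $\deg_{X_h}F$. In this range they coincide with the weights $\lambda$, and Lemma~\ref{lem:edge}(1) says that $a_h\geq a_{h'}^*$.

Conversely, the spaces of a limit linear series extend by zero to spaces of sections of the aspects. They give a point of $\mathcal G$ by Lemma~\ref{lem:edge}(2).
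\end{proof}

\begin{remark}
The $s_{a^i}$ form a basis of the symmetric polynomials. So Theorem~\ref{thm:main} gives the virtual pushforward of every polynomial in the Chern classes of the tautological bundles at the markings. Pushforwards of this kind were computed in codimension one in \cite{Kho}.
\end{remark}

\subsection{Low codimension}
\begin{example}
Let $r=0$ and $d=g-1$, with no vanishing imposed. Take a tree with one edge, and let $\chi$ be the Euler characteristic of $F$ on the side of $h$. Only $a_h=\chi$ and $a_h=\chi-1$ contribute to \eqref{eq:Phi}, and their $\psi$ terms add up to $\binom\chi2(\psi_h+\psi_{h'})$. By Example~\ref{ex:r0}, the closure of the theta divisor has class
\[
c_1(-R\pi_*F)-\sum_i\binom{\chi_i}2[\Delta_i],
\]
where $\Delta_i$ runs over the divisors of reducible curves in $\Jt$. The correction vanishes exactly when every $\chi_i$ is $0$ or $1$, in agreement with \cite[Section~3.4]{AP}.
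\end{example}

Now let $g\geq2$ and $\rho\in\{-1,-2\}$. We use two theorems of Eisenbud and Harris. A general pointed curve has no linear series with negative adjusted Brill--Noether number \cite[Theorem~4.5]{EH86}. The $1$-pointed curves with a series of adjusted number at most $-2$ have codimension at least $2$ in moduli \cite[Section~1]{EH89}. In particular, the classical virtual class on $\mathcal M_g$ is a well-defined cycle $\sum m_T[T]$, where $T$ runs over the components of codimension $-\rho$ of the Brill--Noether locus. The multiplicity $m_T$ is positive if a general curve of $T$ has finitely many $g^r_d$'s.

\begin{corollary}\label{cor:codim2}
Let $\rho\in\{-1,-2\}$, $n=1$ and $a^1=(0,\dots,r)$. Over curves of compact type, the pushforward of the right side of \eqref{eq:main} to $\mathcal M^{\mathrm{ct}}_{g,1}$ is the pullback of $\sum m_T[\overline T]$ from $\mathcal M^{\mathrm{ct}}_g$.
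\end{corollary}
\begin{proof}
By Proposition~\ref{prop:EH}, it suffices to show that the singular curves with a limit $g^r_d$ have codimension greater than $-\rho$ in $\mathcal M_g^{\mathrm{ct}}$. The adjusted Brill--Noether numbers on the components add up to at most $\rho$. So such curves are not dense in any boundary stratum, which settles the strata with at least $-\rho$ nodes. If $\rho=-2$ and there is one node, then either both numbers are negative or one of them is at most $-2$. In both cases the codimension inside the boundary divisor is at least $2$.
\end{proof}

\end{document}
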